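\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Clogging Time of a Pore Network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how long a network of random pores survives when suspended particles block it by size exclusion. For every finite network with Hertz-distributed radii, we prove that the probability to remain open at time $t$ decays with exponent $\min(1/2,L/s^2)$, and we find its amplitude. Here $L$ is the length of the filter and $s$ is the ratio of the mean pore radius to the mean particle radius. For a square lattice of fixed length and large width $w$, we obtain the whole limiting distribution. The clogging time grows as $w^2$ for $s^2\le 2L$ and as $w^{s^2/L}/\ln^2w$ for $s^2>2L$, while the permeability decays with exponent $\min(3/2,L/s^2)$.
\end{abstract}
\maketitle

This letter concerns the lifetime of a filter whose pores form an interconnected network. A filter lets fluid through while holding back the particles that it carries. When a particle lodges in a pore, the fluid is diverted, and the other pores then receive more or fewer particles in their turn \cite{sahimi,dr}. The flow and the damage evolve together until no open path is left. A designer needs to know how long this takes, and how the answer depends on the thickness of the filter and the size of its pores.

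Redner and Datta \cite{rd} predicted that for small pores the clogging time $T$ of a filter of width $w$ has a density of the form $wT^{-3/2}e^{-w/\sqrt T}$, whatever the length of the filter. Their lattice simulations supported this form. Their argument, which traces the long tail to the narrowest pore, replaces the network by its first layer and lets the pores close in order of decreasing size. For large pores they gave the rough estimate $T>w^{s^2-1}$, which puts a transition at $s^2=3$. Later work has treated parallel channels and grids of identical channels \cite{sauret,kf}, averaged rate equations \cite{krupp}, simulations of graded networks \cite{gu}, and bounds on the number of pores that can be blocked \cite{kampel}. We know of no derivation of the clogging time distribution for an interconnected network with random radii.

We give such a derivation, using neither the single layer nor the size ordering. A network can survive for a long time in two ways. It may be spanned by a chain of $L$ very wide pores, or its last link may be one very narrow pore. We compute both contributions for an arbitrary finite network, Eq.~(\ref{finite}), and find that they exchange dominance at $s^2=2L$. We then show that a wide square lattice quickly cuts itself into independent pieces. This yields the full distribution, Eq.~(\ref{main}), and the permeability, Eq.~(\ref{perm}). The predicted law is thereby proved for $s^2\le 2L$, and a different, length-dependent law takes its place for $s^2>2L$.

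Our network has $m$ bonds. They connect junctions and two reservoirs, an inlet at pressure 1 and an outlet at pressure 0. At most $\Delta$ bonds meet at a junction. A \emph{crossing} is a self-avoiding path from inlet to outlet. The shortest crossings have $L$ bonds, and there are $B\ge1$ of them. An open bond of radius $r$ has conductance $r^4$, and Kirchhoff's laws give the bond fluxes $\phi_b$ and the total flux $\Phi$. As in Ref.~\cite{rd}, the bond radii $r$ and particle radii $R$ are independent, with Hertz distributions
\begin{equation}
\Pr(r>x)=e^{-\alpha x^2},\qquad \Pr(R>x)=e^{-x^2},\qquad \alpha=1/s^2 .
\end{equation}
We write $\nu=L/s^2$.

Particles arrive as a Poisson process of rate $\Phi$. At the inlet and at each junction, a particle chooses an outgoing bond with probability proportional to its flux. The pressure falls along the way, so the resulting \emph{route} is a crossing. The particle permanently blocks the first bond of its route with $r<R$, if there is one. The clogging time $T$ is the time at which the last open crossing disappears. We take the passage of a particle to be instantaneous, as is appropriate for a dilute suspension, and return to finite speeds below.

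Let $\mu(\gamma)$ be the rate at which particles choose route $\gamma$. The routes through $b$ have total rate $|\phi_b|$, and $b$ is blocked at rate
\begin{equation}
\beta_b=\sum_{\gamma\ni b}\mu(\gamma)\,\pi_b(\gamma)\le r_b^4e^{-r_b^2}<1 ,
\end{equation}
where $\pi_b(\gamma)$ is the probability that $b$ is the first bond of $\gamma$ narrower than the particle. We may therefore use the standard graphical construction \cite{liggett}. Each bond has a Poisson clock of rate 1, each ring carries a uniform mark in $[0,1]$, and the bond is blocked when it rings with a mark below $\beta_b$. Two networks run with the same radii and clocks then first disagree at rate $\sum_b|\beta_b-\beta'_b|$.

We need two general estimates. The first says that pores of moderate size cannot keep a filter open for long. Given a threshold $\theta<1/3$, call a bond \emph{narrow} if $r^4<\theta$ and \emph{wide} if $e^{-r^2}<\theta$. Every other bond has $r^4e^{-r^2}\ge\theta/3$. Call a crossing wide if all its bonds are wide. Call an open crossing \emph{ordinary} if it has no narrow bond and shares no bond with an open wide crossing.

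On an ordinary crossing, some bond $b$ has a pressure drop of at least $1/m$, so that $|\phi_b|\ge r_b^4/m$. If $b$ is not wide, the particles routed through $b$ with $R>r_b$ cause blockages at a rate of at least $\theta/(3m)$. If $b$ is wide, then $|\phi_b|\ge1/m$, and every route through $b$ contains a bond that is not wide. Such a route traps its particle with probability at least $\theta$, and the same bound follows. There are at most $m$ blockages in all. Hence the total time $\tau$ during which ordinary crossings exist is dominated by a sum of $m$ independent exponentials of rate $\theta/(3m)$. Since $(1-\frac1{2m})^{-m}\le2$, the exponential Markov inequality gives, for any fixed radii,
\begin{equation}
\label{ordinary}
\Pr(\tau>u)\le 2\,e^{-u\theta/(6m^2)} .
\end{equation}

The second estimate says that similar flows cause similar blockages. For two inlet-to-outlet flows without directed cycles, on bonds with the same radii,
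\begin{equation}
\label{lip}
\sum_b|\beta_b-\beta_b'|\le4\sum_b|\phi_b-\phi_b'| .
\end{equation}
To prove this, treat the two orientations of a bond separately, with fluxes $f_b\ge0$. Let $F_v$ be the outflow from junction $v$. For $b$ leaving $v$, put $P_b=f_b/F_v$, or $P_b=0$ if $F_v=0$. Then $\mu(\gamma)=f_{b_1}P_{b_2}P_{b_3}\cdots$. Define $\bar\mu\le\min(\mu,\mu')$ by replacing each factor with the smaller of its values in the two flows. Adding up the weight lost at each step gives
\[
\sum_\gamma(\mu-\bar\mu)\le\sum_{b\ {\rm from\ inlet}}|f_b-f_b'|+\sum_v\ \sum_{b\ {\rm from}\ v}F_v|P_b-P_b'| .
\]
Because $F_v(P_b-P'_b)=f_b-f_b'+(F_v'-F_v)P_b'$, the right side is at most $2\sum_b|\phi_b-\phi_b'|$. The same bound holds for $\mu'-\bar\mu$, and Eq.~(\ref{lip}) follows from $\sum_b\pi_b(\gamma)\le1$.

We now compute the survival probability $Q_0$ and the mean flux $Q_1$,
\begin{equation}
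Q_q(t)=\langle\Phi(t)^q;\,T>t\rangle ,\qquad q=0,1,
\end{equation}
where the semicolon restricts the average to the event that follows it. Put $\ell=\ln t$. For later use we allow the network to grow with $t$, with $L$ and $\Delta$ fixed and $m\le\ell^\lambda$ for a fixed $\lambda$. All estimates as $t\to\infty$ are uniform over such networks. A quantity is \emph{negligible} if it is smaller than every power of $1/t$, and $c$, $C$, $\epsilon$ denote positive constants that may change from line to line.

Take $\theta=\ell^{2\lambda+3}/t$. By Eq.~(\ref{ordinary}), the event $\tau>t/\ell$ has negligible probability. So does the event that some bond radius exceeds $\ell$. Since $\Phi\le\sum_br_b^4$, the Cauchy--Schwarz inequality shows that both events contribute negligibly to $Q_q$. We may thus assume that $\tau\le t/\ell$ and $\Phi\le m\ell^4$.

We begin with the large pores, and suppose that some crossing is wide. Call the radii \emph{typical for} a shortest crossing $\gamma$ if four conditions hold: the wide bonds are exactly those of $\gamma$; they all have $r^2\le\ell+\sqrt\ell$; the side bonds, meaning the other bonds at the junctions of $\gamma$, have $r^4\le\ell$; and no bond is narrow. A given bond is wide with probability $\theta^\alpha$. An atypical sample with a wide crossing has $L$ wide bonds together with a further event whose conditional probability is at most $\ell^Ce^{-\alpha\sqrt\ell}$. Such samples contribute at most $\ell^Ce^{-\alpha\sqrt\ell}t^{-\nu}$ to $Q_q$, which is smaller than $t^{-\nu}$ times any power of $1/\ell$.

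In a typical sample, each bond of $\gamma$ has conductance $[1+o(1)]\ell^2$, while the side bonds together carry at most $L\Delta\ell$. Let $\sigma$ be the time at which $\gamma$ is first blocked. Until then, the fluxes in its $L$ bonds differ by $O(\ell)$ and their pressure drops add up to 1. Therefore
\begin{equation}
\mu(\gamma)=[1+o(1)]\,g,\qquad g=\ell^2/L .
\end{equation}
Any other route that uses a bond of $\gamma$ also uses a side bond, so these routes have total rate $o(g)$. Let $y$ be the largest value of $e^{-r^2}$ on $\gamma$, which is the probability that a particle is too large to pass along $\gamma$. Whatever the state of the other bonds, $\gamma$ is then blocked at rate $[1+o(1)]gy$.

After time $\sigma$ all open crossings are ordinary, so $\sigma\le T\le\sigma+t/\ell$. Crossings that share no bond with $\gamma$ are ordinary at all times, so none is open at time $t$. It follows that $\Phi(t)\le[1+o(1)]g$, with equality if $\sigma>t$. A typical sample thus contributes $[1+o(1)]g^q\exp\{-[1+o(1)]tgy\}$. Now $\Pr(y<z)=z^\nu$ and $tg\theta\to\infty$. Summing over the $B$ choices of $\gamma$, we find that wide crossings contribute
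\begin{equation}
\label{wide}
[1+o(1)]\,Bg^q\int_0^\infty e^{-tgy}\,\nu y^{\nu-1}dy=[1+o(1)]\,B\,\Gamma(1+\nu)\,g^{q-\nu}t^{-\nu}.
\end{equation}

We turn to the small pores, and suppose that no crossing is wide. At time $t$ every open crossing then contains a narrow bond, so that $\Phi(t)\le m\theta$. A given bond $b$ is narrow with probability at most $\alpha\sqrt\theta$. Its effect is described by the following two-stage process, which does not involve its radius.

In the first stage, delete $b$ and run the filter until it clogs. In the second stage, restore $b$. If this creates no open crossing, set $N_b=\Theta_b=0$. Otherwise all the fluid passes through $b$, which lies in series with the upstream and downstream parts of the network. The route probabilities $\mu/\Phi$ then do not depend on its conductance. Inject particles at unit rate, and let $b$ stop every particle that reaches it. Let $N_b$ be the number of particles needed to clog the filter again, and let $\Theta_b$ be the time that this takes. Every particle blocks a bond, so $N_b\le m$, and given $N_b$ the time $\Theta_b$ is a sum of $N_b$ independent unit exponentials.

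To compare this process with the true one, fix a narrow radius $r$ for $b$, and put $\theta_1=t^{-1/10}$ and $t_1=t^{1/5}$. With probability $1-O(t^{-\epsilon})$, no other bond is narrow or wide even at the threshold $\theta_1$. These events exclude wide crossings and are disjoint for different $b$. On such an event, Eq.~(\ref{ordinary}) shows that the network without $b$ clogs by time $t_1$, apart from a negligible probability.

Run the networks with and without $b$ on the same clocks. While they agree, the difference of their flows on the other bonds is driven by the difference of their pressures, which vanishes on both reservoirs. Decompose this flow into paths along which the pressure difference decreases. No path can join two reservoirs, so each starts or finishes at an end of $b$. The difference in any bond is therefore at most $2|\phi_b|\le2\theta$. By Eq.~(\ref{lip}), the two networks disagree before $t_1$ with probability at most $8m\theta t_1=O(t^{-1/2})$. This identifies the true state at $t_1$ with the start of the second stage.

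From then on, the resistance in series with $b$ is at most $m/\theta_1$, so $\Phi=r^4[1+O(t^{-1/2})]$ until the filter clogs. The next $m$ particles all have $R>r$ with probability $1-O(m\sqrt\theta)$, and in that case they block the same bonds as in the second stage. Thus, with conditional probability $1-O(t^{-\epsilon})$,
\begin{equation}
T=[1+O(t^{-1/2})]\,\Theta_b/r^4+O(t_1).
\end{equation}
Since $\Phi(t)\le m\theta$, all the exceptional events together contribute $O(t^{-q-1/2-\epsilon})$ to $Q_q$. To the same accuracy, bond $b$ contributes
\begin{equation}
\label{narrow}
\int_0^{\infty}2\alpha r\,r^{4q}\Pr(\Theta_b>tr^4)\,dr=\frac{\alpha}{2q+1}\,\langle\Theta_b^{q+1/2}\rangle\,t^{-q-1/2}.
\end{equation}
Here we used $e^{-\alpha r^2}=1+O(\sqrt\theta)$ for narrow bonds. We also extended the integral beyond $r=\theta^{1/4}$, which adds a negligible amount because $\Pr(\Theta_b>z)\le2e^{-z/(2m)}$.

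Adding Eqs.~(\ref{wide}) and (\ref{narrow}) proves our first result:
\begin{equation}
\label{finite}
Q_q(t)=[A_q+o(1)]\,t^{-q-1/2}+[1+o(1)]\,B\,\Gamma(1+\nu)\left(\frac{\ln^2t}{L}\right)^{q-\nu}t^{-\nu},
\end{equation}
with
\begin{equation}
\label{amp}
A_q=\frac{1}{(2q+1)s^2}\sum_b\langle\Theta_b^{q+1/2}\rangle
=\frac{1}{(2q+1)s^2}\sum_b\left\langle\frac{\Gamma(N_b+q+\frac12)}{\Gamma(N_b)};\,N_b\ge1\right\rangle .
\end{equation}
This is a weighted count of pivotal bonds, analogous to Russo's formula in percolation \cite{russo}.

The amplitude $A_q$ is positive. Let $b$ be the inlet bond of a shortest crossing, and suppose that the remaining $L-1$ bonds are all larger than its side bonds. This has probability at least $1/(\Delta L)!$. With $b$ deleted, a particle can reach these $L-1$ bonds only after passing a smaller one. They are never blocked, and so $N_b=1$. On any fixed network we therefore have
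\begin{equation}
\label{tail}
\Pr(T>t)\sim\begin{cases}A_0\,t^{-1/2}, & s^2\le2L,\\[2pt]
B\,\Gamma(1+\nu)\,\bigl[L/(t\ln^2t)\bigr]^{\nu}, & s^2>2L,\end{cases}
\end{equation}
where $\sim$ means that the ratio tends to 1. This covers lattices of any dimension, as well as the bubble model of Ref.~\cite{dr}.

The bulk of the distribution for a wide filter involves networks much larger than $\ell^\lambda$. We consider the square lattice with $L\ge2$ layers and impermeable sides, with its axes either along the flow or at $45^\circ$ to it. Either lattice is a row of identical columns. A column consists of the $L-1$ junctions on a crossing of $L$ bonds, its \emph{spine}, which is straight in the first case and zigzag in the second. Every other bond leads from a junction to a reservoir or to an adjacent column. At most $L-1$ bonds join two adjacent columns, and $\Delta=4$.

For an interval $J$ of columns, let $G_J$ consist of the bonds whose junctions all lie in $J$. A filter of width $w$ has $|J|=w$. The number of shortest crossings is $B=B_0|J|+O(1)$, with $B_0=1$ or $2^L$ for the two orientations. The \emph{cluster} of a junction is the set of open bonds that can be reached from it along open bonds without passing through a reservoir. Different clusters evolve independently.

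The key property of the lattice is \emph{locality}. Let $x\in J$ and $J'=J\cap[x-n,x+n]$, and run $G_J$ and $G_{J'}$ with the same radii and clocks. We claim that, except with probability
\begin{equation}
\label{local}
\varepsilon_n=C\exp\bigl(-c\,n^{1/(L+1)}\bigr),
\end{equation}
the junctions in columns $x-1$, $x$, $x+1$ have the same clusters in both networks at all times $t\ge1$. The constants depend only on $L$ and $s$. The claim also holds if one bond touching column $x$ is deleted from both networks.

To prove it, we locate walls that close before any influence can cross them. We may take $n$ large. Let $K=\lfloor n^{1/(L+1)}\rfloor$. On each side on which $J$ extends beyond $J'$, choose at least $cK^L$ groups of $K+2$ consecutive columns, at distances between 3 and $n-1$ from $x$ and separated by spare columns. Label the columns of a group $X,Y,Z_1,\dots,Z_K$, moving away from $x$. The group is a \emph{wall} if it meets three conditions.
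\begin{enumerate}
\item[(i)] The spine of $X$ without its outlet bond, and the spine of $Y$ without its inlet bond, have radii at least $\rho_0$. We call these bonds \emph{thick}. All other bonds touching $X$ or $Y$ have radii in $[1,2]$.
\item[(ii)] At least $c_1K$ of the columns $Z_2,Z_4,\dots$ before $Z_K$ are \emph{good}, meaning that all bonds touching them have radii in $[1,2]$.
\item[(iii)] Before time $1/K$, each bond joining $X$ to $Y$ rings with a mark below $c_0$, and no other bond touching the group rings.
\end{enumerate}

The constants are chosen as follows. At most $3L$ bonds that touch $X$ are not thick, and each carries a flux of at most 16. While the thick bonds are open, the pressure in $X$ is therefore at least $1-\eta$, where $\eta=48L^2/\rho_0^4$. Similarly, the pressure in $Y$ is at most $\eta$. The flux entering $X$ other than through thick bonds is at most $48L\eta$. Fix $\rho_0>2$ so that $48L\eta\le1/4$. Each open $XY$ bond then carries a flux of at least $1/2$ from $X$ to $Y$, and at least $1/4$ of a unit of this flux has come from the inlet through thick bonds alone. Particles on these routes with $2<R<\rho_0$ block it. Its blocking rate is thus at least
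\[
c_0=\tfrac14\bigl(e^{-4}-e^{-\rho_0^2}\bigr),
\]
whatever happens elsewhere. By (iii), a wall is completely closed at time $1/K$ in both networks.

Choose $c_1$ so small that (ii) has probability at least $1/2$ for large $K$. The three conditions are independent, (i) has a fixed positive probability, and (iii) has probability at least $cK^{-(L-1)}$. Different groups are also independent. Hence each side that needs a wall has one, except with probability $2e^{-cK}$.

It remains to show that the two networks agree between the walls until these close. Fix one group satisfying (i) and (ii) on each side that needs a wall. Let $D$ be the set of bonds touching the columns from one $X$ to the other, inclusive, using the end of $J$ on a side with no wall. Follow both networks until time $1/K$, or until they disagree on $D$, or until a bond touching a chosen group rings, other than an $XY$ bond.

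During this period, the difference $h$ of the two pressure fields is harmonic at all junctions between the columns $Z_K$. It vanishes on the reservoirs, and $|h|\le1$. Junctions cut off from both reservoirs carry no flow and can be ignored. At any other junction of $D$, $|h|$ is at most the probability that the random walk with steps weighted by conductance reaches a column $Z_K$ before a reservoir \cite{ds}. On first entering a good column, this walk runs straight down the spine to the outlet with probability at least $64^{-L}$. Hence
\[
|h|\le\delta=(1-64^{-L})^{c_1K},\qquad \sum_{b\in D}|\phi_b-\phi_b'|\le2\delta\sum_{b\in D}r_b^4 .
\]

In both networks the flow in the $XY$ bonds is directed outward, so no route enters $D$ from outside. The blocking rates in $D$ are therefore those of the flow restricted to $D$, with the columns $Y$ regarded as outlets. By Eq.~(\ref{lip}), the period ends in a disagreement with probability at most $8\delta\langle\sum_{b\in D}r_b^4\rangle\le Cn\delta$. There are at most $n^2$ choices of groups, and $Cn^3\delta\le Ce^{-cK}$. Outside these exceptional events, the two networks agree on $D$ until the walls have closed. Afterwards $D$ is isolated and evolves identically in both. This proves locality.

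One consequence is that the amplitudes are extensive. The second stage that defines $\Theta_b$ involves only the final clusters at the ends of $b$, in the network with $b$ deleted. Also, $N_b$ is at most one more than the number of bonds in these clusters. Locality gives $\Pr(N_b>Cn)\le\varepsilon_n$ for every $n$, so each moment of $\Theta_b$ is bounded uniformly in $J$. By the Cauchy--Schwarz inequality, replacing $J$ by $J'$ changes $\langle\Theta_b^{q+1/2}\rangle$ by at most $C\sqrt{\varepsilon_n}$. These moments therefore converge as $J$ grows to the whole line, with corrections that are summable over the distance of $b$ from the ends. We obtain
\begin{equation}
A_q=a_q|J|+O(1),
\end{equation}
where $a_q$ is given by Eq.~(\ref{amp}), with the limiting moments and with the sum restricted to one period of the lattice. Each spine supplies a shortest crossing, so $0<a_q<\infty$. Define
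\begin{equation}
\label{psi}
\psi_q(t)=a_q\,t^{-q-1/2}+B_0\,\Gamma(1+\nu)\left(\frac{\ln^2t}{L}\right)^{q-\nu}t^{-\nu}.
\end{equation}

Now set $n=\lceil\ell^{2L+2}\rceil$, which makes $\varepsilon_n$ negligible. For widths $|J|\le2n^3$, Eq.~(\ref{finite}) applies and gives
\begin{equation}
\label{block}
Q_q(t)\le C|J|\psi_q(t),\qquad\text{and}\qquad Q_q(t)\sim|J|\psi_q(t)\ \text{ if }|J|\to\infty .
\end{equation}
For $w>2n^3$ we use the block method of extreme value theory \cite{llr}. Divide the filter into blocks with widths between $n^3$ and $2n^3$, and let each block also evolve by itself, with the same radii and clocks. Apply locality at every column, both in the whole filter and in its block. The total probability of failure is at most $2w\varepsilon_n$.

A column farther than $n$ from the ends of its block then has the same clusters in both systems. There are at most $Cw/n^2$ other columns. A cluster at one of them contains a crossing, in either system, only if the corresponding network $G_{J'}$ is still open. By Eq.~(\ref{block}), this has probability at most $Cn\psi_0$. The survival probability of the filter thus differs from the probability that some isolated block survives by at most $2w\varepsilon_n+Cw\psi_0/n=o(w\psi_0)$. The isolated blocks are independent, and each survives with a small probability given by Eq.~(\ref{block}). Hence
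\[
\Pr(T>t)=1-e^{-[1+o(1)]w\psi_0(t)}+o\bigl(w\psi_0(t)\bigr).
\]
This fixes the relative error when $w\psi_0$ stays bounded. When $w\psi_0\to\infty$, comparison with a later time at which $w\psi_0$ is a large constant shows that $\Pr(T>t)\to1$. We arrive at the main result: for all $s>0$ and fixed $L$, as $w$ and $t$ tend to infinity in any manner,
\begin{equation}
\label{main}
\Pr(T>t)\sim1-\exp\left\{-w\left[\frac{a_0}{\sqrt t}+B_0\,\Gamma(1+\nu)\left(\frac{L}{t\ln^2t}\right)^{\nu}\,\right]\right\}.
\end{equation}

In particular, the rescaled clogging time has a Fr\'echet limit on either side of the transition:
\begin{align}
\Pr(T\le xw^2)&\to e^{-a_0/\sqrt x}, && s^2\le2L,\label{lim1}\\
\Pr\left(T\le\frac{x\,w^{s^2/L}}{\ln^2w}\right)&\to\exp\bigl[-B_0\,\Gamma(1+\nu)\,(L\nu^2/x)^{\nu}\bigr], && s^2>2L.\label{lim2}
\end{align}
The limit in Eq.~(\ref{lim1}) has the density proposed in Ref.~\cite{rd}. Its range extends far into the regime of large pores, up to $s^2=20$ for a lattice of length 10. For $L\ge2$ and $s^2>3$, the clogging time is much shorter than the single-layer estimate $w^{s^2-1}$. The reason is that a large pore prolongs the life of the filter only if it belongs to a whole crossing of large pores.

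A single layer provides a check. At fixed pressure its bonds are independent \cite{sauret,kf}, with blocking rates $r^4e^{-r^2}$, so that $\Pr(T\le t)=[1-\langle\exp(-tr^4e^{-r^2})\rangle]^w$. Equations (\ref{main})--(\ref{lim2}) then hold with $L=B_0=1$ and $a_0=\sqrt\pi/(2s^2)$, and the transition is at $s^2=2$.

The moments $M_k=\langle T^k\rangle^{1/k}$, $k>0$, follow at once. By Eq.~(\ref{tail}), on any finite network $M_k$ is finite exactly when $k<\min(1/2,L/s^2)$. On the lattice with $s^2\le2L$, Eq.~(\ref{main}) gives $\Pr(T>t)\le Cw/\sqrt t$ for large $w$ and $t$. This bound justifies taking moments in Eq.~(\ref{lim1}), and
\begin{equation}
M_k\sim\Gamma(1-2k)^{1/k}\,(a_0w)^2,\qquad 0<k<1/2 .
\end{equation}

The tail exponent does not rely on instantaneous passage. Suppose that a particle which fits into a bond takes a random time to traverse it, independent of its own radius. Let the mean of this time be at most $Cr^2/|\phi_b|$, which is proportional to the bond volume divided by the flux. When a blockage changes the flow, the particles already inside may be treated in any way, provided that they enter bonds only in the direction of the flow. On any fixed network we then still have
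\begin{equation}
\label{speed}
\Pr(T>t)=t^{-\min(1/2,\,L/s^2)+o(1)} .
\end{equation}

For the lower bound, fix a shortest crossing. With probability at least $ct^{-1/2}$, its inlet bond has $r^4<1/t$, its other bonds have $r>1$, and its side bonds have $r<1$. Only the inlet bond can then be blocked, and no particle enters it before time $t$ with probability at least $1/e$. Alternatively, with probability at least $c(t\ell^4)^{-\nu}$, all its bonds have $e^{-r^2}<1/(t\ell^4)$ and all radii in the network are below $\ell$. Then $\Phi\le m\ell^4$, and with probability at least $e^{-m}$ no particle large enough to block the crossing arrives before time $t$.

For the upper bound, take $\theta=\ell^{10}/t$. Outside an event of probability $t^{-\min(1/2,\nu)+o(1)}$, there is no narrow bond, no wide crossing, and no radius above $\ell$. In any unclogged state, let $\rho$ be the largest value, over open crossings, of the smallest radius on the crossing. This radius is neither narrow nor wide, and $\Phi\ge\rho^4/m$ because deleting bonds cannot increase a conductance \cite{ds}. The mean time to follow a route is at most $C\sum_br_b^2/\Phi=O(\ell^2/\theta)$. Particles with $R>\rho$ that need at most twice this time arrive at a rate of at least $\theta/(6m)$. Each of them ends the current state within its travel time, unless another particle does so first. Every state therefore lasts at most $O(\ell^2/\theta)$ plus an exponential time of mean $6m/\theta$. There are at most $m$ unclogged states, so $T\le t$ apart from a negligible probability. This proves Eq.~(\ref{speed}).

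In practice a filter is replaced when its throughput becomes too small, so we finally determine the permeability of the wide lattice, again for instantaneous passage. Let $\Phi_x(t)$ be the flux through the inlet bonds of column $x$. It is determined by a cluster at that column and has bounded moments. For $t\ge1$, locality shows that it differs from its value in $G_{J'}$ by at most $C\sqrt{\varepsilon_n}$ in mean absolute value. Away from the ends of the filter, these local values form a stationary sequence with a finite range of dependence. By the law of large numbers, $\Phi(t)/w$ therefore converges in probability to a deterministic limit $\kappa(t)$.

To find this limit at long times, apply Eq.~(\ref{block}) with $q=1$ to a block of width $n^3$, where again $n=\lceil\ell^{2L+2}\rceil$. Its mean flux is $[1+o(1)]n^3\psi_1$. The $2n$ end columns contribute $O(n^2\psi_1)$, and each remaining column contributes $\kappa(t)$ up to a negligible error. Thus
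\begin{equation}
\label{perm}
\kappa(t)\sim a_1\,t^{-3/2}+B_0\,\Gamma(1+\nu)\left(\frac{\ln^2t}{L}\right)^{1-\nu}t^{-\nu}.
\end{equation}

The time at which a wide filter falls to a small fraction $f$ of its initial permeability is then $f^{-\max(2/3,\,s^2/L)+o(1)}$, independent of $w$. This differs from the preliminary fit $w^{2/3}f^{-1/2}$ obtained in Ref.~\cite{rd} from simulations at finite width. As the pores are enlarged, wide crossings come to dominate three quantities in succession. They control the late-time flux when $s^2>2L/3$. They make the filtered volume per unit width, $\int^\infty\kappa\,dt$, infinite when $s^2\ge L$. Only for $s^2>2L$ do they set the clogging time. Our proof of Eqs.~(\ref{main}) and (\ref{perm}) keeps the length fixed and uses walls that cut a two-dimensional lattice. The corresponding limits for a length that grows with the width, for three-dimensional slabs, and for finite particle speeds remain open.

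\end{document}
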